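\documentclass{llncs}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[margin=1.0in]{geometry}

\newcommand{\NE}{\textsc{ne}}
\newcommand{\PoA}{\mathrm{PoA}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Up}{\mathit{Up}}

\title{Constant Price of Anarchy at the Tree Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
In the network creation game of Fabrikant et al., each of $n$ agents buys links at price $\alpha$ and also pays the sum of its distances to the other agents. The tree conjecture predicts that all Nash equilibria are trees for $\alpha>n$, which would make the price of anarchy constant in this range. The conjecture is known for $\alpha>2n$. A constant price of anarchy is known for $\alpha>(1+\epsilon)n$, with a constant that depends on $\epsilon$.

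We prove that the price of anarchy is bounded by an absolute constant for all $\alpha\ge n$. The bound continues below the threshold, where non-tree equilibria exist, down to $\alpha=n-n/2^{O(\sqrt{\log n})}$. Throughout this range every non-tree equilibrium has constant diameter and only $O(\max(1,n-\alpha))$ nodes lying on cycles, and the latter bound is tight below the threshold. This settles the weaker tree conjecture and the biconnected component conjecture of \`Alvarez and Messegu\'e. It also proves the tree conjecture up to a constant number of links, and reduces the exact conjecture to a finite computation.
\end{abstract}

\section{Introduction}

The subject of this article is the \emph{sum network creation game} of Fabrikant et al.~\cite{Fab}. Its players are the nodes of a network. Each of them buys incident links at a common price $\alpha$, and wants to be close to everybody else while buying little. Two questions have guided the study of the game. What do its \emph{Nash equilibria} (\NE) look like? And how large is the \emph{price of anarchy} ($\PoA$), the ratio between the cost of the worst equilibrium and the optimal cost?

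\medskip
\noindent\textbf{Related work: historical overview.} Each question has an associated conjecture.

\emph{The Tree conjecture.} Fabrikant et al.\ proved that tree equilibria are within a factor $5$ of the optimum, and expected equilibria to be trees once $\alpha$ exceeds a constant. Albers et al.~\cite{Albers} refuted this and showed that equilibria are trees for $\alpha\ge 12n\lceil\log n\rceil$. In its present form the conjecture says that every \NE{} is a tree for $\alpha>n$. There is no room to lower the threshold substantially, since Mamageishvili et al.~\cite{MMM} found non-tree equilibria with $\alpha=n-3$. The sufficient price has been lowered successively to $273n$~\cite{MS}, $65n$~\cite{MMM}, $17n$~\cite{AM17}, $4n-13$~\cite{BL}, $3n-3$~\cite{DV21} and $2n$~\cite{DV24}.

\emph{The Constant $\PoA$ conjecture.} Demaine et al.~\cite{Dem} showed that the $\PoA$ is constant for $\alpha=O(n^{1-\delta})$ with $\delta>0$ fixed, and at most $2^{O(\sqrt{\log n})}$ in general. They conjectured a constant bound for all $\alpha$. For the max-distance variant of the game, Schlegel~\cite{Sch} recently showed that no such bound exists.

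We are concerned with high prices, where the main purpose of the Tree conjecture is to give a constant $\PoA$ for $\alpha>n$. The closest earlier work is by \`Alvarez and Messegu\'e~\cite{AM18,AM19}. They obtained a constant $\PoA$ for $\alpha>(1+\epsilon)n$, for each fixed $\epsilon>0$, by proving the following two statements in that smaller range.

\begin{conjecture}[Weaker tree conjecture~\cite{AM18}]\label{conj:weak}
There is a constant $C$ such that, for $\alpha>n$, every \NE{} of diameter greater than $C$ is a tree.
\end{conjecture}

\begin{conjecture}[Biconnected component conjecture~\cite{AM19}]\label{conj:block}
There is a constant $C$ such that, for $\alpha>n$, every biconnected component of a \NE{} has at most $C$ nodes.
\end{conjecture}

Their bounds grow with $n/(\alpha-n)$ and say nothing at $\alpha=n$. Table~1 shows the situation around the threshold.

\begin{center}
\begin{tabular}{|l|c|c|c|}
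\hline
$\alpha$ & \ from $n-n/2^{\gamma\sqrt{\log n}}$ to $n+o(n)$\ \ & \ from $(1+\epsilon)n$ to $2n$\ \ & \ above $2n$\ \ \\
\hline
Earlier work & no constant bound & $O_\epsilon(1)$ \cite{AM18,AM19} & $\le 5$ \cite{DV24,Fab}\\
\hline
This paper & $O(1)$ & $O(1)$ & \\
\hline
\end{tabular}

\smallskip
{\small\textbf{Table 1.} Upper bounds on the $\PoA$ for high link prices.}
\end{center}

\noindent\textbf{Our work.}

\emph{The results.} We show that there is an absolute constant $\gamma$ such that the following holds whenever
\begin{equation}\label{eq:range}
\alpha\ \ge\ n-\frac{n}{2^{\gamma\sqrt{\log n}}}.
\end{equation}
\begin{itemize}
\item[(a)] Every non-tree \NE{} has constant diameter (Theorem~\ref{thm:diam}).
\item[(b)] Every \NE{} has $O(\max(1,n-\alpha))$ nodes on cycles (Theorem~\ref{thm:cycles}). The order $n-\alpha$ is attained (Proposition~\ref{prop:tight}).
\item[(c)] The $\PoA$ is bounded by an absolute constant (Theorem~\ref{thm:poa}).
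\end{itemize}
The range (\ref{eq:range}) contains all $\alpha\ge n$, so Conjectures~\ref{conj:weak} and~\ref{conj:block} are true. For each $\delta>0$ and large $n$ it also contains all $\alpha\ge n-n^{1-\delta}$, so (c) goes beyond what the Tree conjecture would imply. We do not prove the Tree conjecture itself. We do show that it is equivalent to the infeasibility of finitely many mixed-integer linear systems (Corollary~\ref{cor:finite}).

\emph{The technique.} Following~\cite{AM19}, we compare two bounds on the size of a biconnected component $H$: a lower bound that is superpolynomial in the diameter of $H$, and an upper bound that is polynomial. The lower bound is the ball-growing argument of~\cite{Dem}, as adapted in~\cite{AM19}. The new part is the upper bound.

A node that owns two links may sell both and buy a single link to a central node. This deviation, used in~\cite{MS,MMM,AM18,AM19}, saves $\alpha$ and costs at most $n$ plus some detours. Earlier proofs play the margin $\alpha-n$ against the detours. We have no margin, so we study the case of equality. It forces almost every node that owns two links to have degree two, and to send half of its traffic through each link. These nodes join their neighbours into a forest. We then show that the nodes of this forest need to receive more links than the rest of $H$ can buy. The count is a discharging argument, and a strictly concave function of the depth decides the cases in which supply and demand are equal.

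\medskip
\noindent\textbf{Structure of the document.} Section~2 fixes the notation. Sections~3 and~4 prove the lower and the upper bound on the size of $H$. Section~5 derives the main results, and Section~6 discusses what is left open.

\section{Preliminaries}

\textbf{The model.} There are $n\ge4$ players, forming a set $V$. Player $u$ chooses a set $s_u\subseteq V\setminus\{u\}$, and the resulting undirected network $G$ contains the edge $uv$ if $v\in s_u$ or $u\in s_v$. The cost of $u$ is $\alpha|s_u|+\sum_v\dist_G(u,v)$, and the social cost is the sum of these costs. A \NE{} is a profile in which no player can lower its cost by changing its own set. We identify a \NE{} with its network. This network is connected, and each of its edges has exactly one buyer. We write $(u,v)$ for a \emph{link} bought by $u$. We then say that $v$ \emph{receives} the link and that $u$ is an \emph{in-neighbour} of $v$.

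\medskip
\noindent\textbf{Graphs.} Let $G$ be a non-tree \NE{} and let $H$ be a \emph{non-trivial} biconnected component of $G$, that is, one with at least three nodes. Its diameter is $d_H$. Shortest paths between nodes of $H$ stay in $H$. For $x\in V(H)$, let $T(x)$ be the component containing $x$ after the edges of $H$ are deleted, and put $\mu(x)=|T(x)|/n$. These numbers are positive and add up to $1$.

Let $X$ be a random node of $H$ with distribution $\mu$. For $u\in V(H)$ define the random variable
\[
f(u)=\dist(u,X).
\]
A neighbour $y\in V(H)$ of $u$ is a \emph{next hop} of $u$ if $f(y)=f(u)-1$. Every $u\ne X$ has a next hop. For a link $e=(b,y)$ of $H$, let $N_e$ be the event that $y$ is the only next hop of $b$.

\medskip
\noindent\textbf{Notation.} We write $t^+=\max(t,0)$, and $\E[Y;A]$ for the expectation of $Y$ times the indicator of the event $A$. Logarithms are to base $2$. All constants hidden in $O(\cdot)$ are absolute.

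\medskip
\noindent\textbf{Other considerations.} Suppose that $v\in V(H)$ sells $i$ links of $H$ and buys $j$ links to nodes of $H$, turning $H$ into a connected graph $H'$. Its cost changes by $n$ times
\[
(j-i)\,\frac{\alpha}{n}+\E\big[\dist_{H'}(v,X)-f(v)\big],
\]
so this quantity is nonnegative. If a prescribed new link is a loop or is already present, the player simply does not buy it, which can only lower its cost.

We use three published results.
\begin{itemize}
\item For $\alpha>4n-13$ every \NE{} is a tree~\cite{BL}. Hence $\alpha\le4n$ whenever $H$ exists.
\item A tree \NE{} costs at most $5$ times the optimum~\cite{Fab}.
\item For $\alpha\ge2$, a \NE{} of diameter $D$ costs at most $D+1$ times the optimum~\cite{Dem}.
\end{itemize}
In Sections~3 and~4, all nodes, links, neighbours and degrees are those of $H$.

\section{A Lower Bound for the Size of $H$}

The next proposition is a small variant of a result in~\cite{AM19}. We need to count only the nodes of a vertex cover, so we include the proof.

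\begin{proposition}\label{prop:growth}
There is a constant $\gamma_1$ such that $d_H\le 2^{\gamma_1\sqrt{\log|W|}}$ for every set $W\subseteq V(H)$ that meets all edges of $H$.
\end{proposition}

\begin{proof}
Let $B_k(u)$ be the ball of radius $k$ around $u$ in $H$, and let $m_k=\min_u|W\cap B_k(u)|$. Then $m_1\ge1$. Fix a node $u$ and an integer $k\ge1$ with $30k\le d_H$.

Some node is at distance at least $15k$ from $u$. By buying a link to $u$, it gets at least $9k-1\ge8$ steps closer to every node of $B_{3k}(u)$. Since $\alpha\le4n$, we get $\mu(B_{3k}(u))\le1/2$.

Among the nodes at distance exactly $3k+1$ from $u$, take a maximal set $Y$ with pairwise distances greater than $2k$. By buying links to all of $Y$, the node $u$ gets at least $k$ steps closer to every node outside $B_{3k}(u)$. Hence $k/2\le4|Y|$. The balls of radius $k$ around the nodes of $Y$ are disjoint and lie in $B_{5k}(u)$. Therefore $m_{5k}\ge (k/8)\,m_k$.

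If $6\cdot5^J\le d_H$, we can apply this for $k=1,5,\dots,5^{J-1}$ and obtain $|W|\ge5^{J(J-1)/2}\,8^{-J}$. As $|W|\ge2$, it follows that $\log d_H=O(\sqrt{\log|W|})$. \qed
\end{proof}

\section{An Upper Bound for the Size of $H$}

Throughout this section $\Delta_0$ is a sufficiently large absolute constant, $\Delta\ge\max(d_H,\Delta_0)$ is an integer, and
\begin{equation}\label{eq:hyp}
\alpha\ge(1-\varepsilon)n,\qquad\text{where }\varepsilon=\Delta^{-10}.
\end{equation}
Our aim is to show that all but $O(\Delta^{16})$ nodes of $H$ have degree two and have bought both of their links.

\subsection{Selling and swapping a link}

\begin{lemma}\label{lem:detour}
Let $F$ be a set of at most three edges incident with a node $v$. Two nodes that are connected in $H-F$ are at distance less than $12d_H$ in $H-F$.
\end{lemma}

\begin{proof}
Let $Y$ consist of $v$ and the other endpoints of $F$, so $|Y|\le4$. Every node is within distance $d_H$ of $Y$ in $H-F$: follow a shortest path of $H$ towards $v$ until it first meets $Y$. A shortest path of $H-F$ has at most $2d_H+1$ nodes within distance $d_H$ of any given node. It therefore has at most $4(2d_H+1)\le12d_H$ nodes. \qed
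\end{proof}

\begin{lemma}\label{lem:swap}
Let $e=(b,y)$ be a link.
\begin{itemize}
\item[(a)] $\P(N_e)\ge1/(24\Delta)$. Consequently no node buys more than $24\Delta$ links.
\item[(b)] If $u$ is joined to $y$ by a walk of length $k$ that avoids $e$, then
\[
\E\big(f(b)-1-f(u)\big)^+\ \le\ k\,\P\big(N_e\text{ and }f(u)>f(y)\big).
\]
\item[(c)] If $y$ has degree two, then $\mu(y)\ge1/(48\Delta)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Selling $e$ saves $\alpha\ge n/2$. It increases the distance from $b$ to $X$ only on $N_e$, and then by less than $12\Delta$. The events $N_e$ of different links bought by $b$ are disjoint.

(b) Let $b$ replace $e$ by a link to $u$. If $f(u)<f(b)$, a shortest path from $u$ to $X$ avoids $b$, so $b$ gains at least $f(b)-1-f(u)$. If $f(u)\ge f(b)$, then $b$ can lose only on $N_e$. In that case $f(u)>f(y)$, and the route through $u$ and $y$ has length at most $1+k+f(y)=f(b)+k$.

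(c) Let $c$ be the other neighbour of $y$. On $N_e$, either $X=y$ or $c$ is a next hop of $y$. So (b) with $u=c$ gives $\P(N_e)-\mu(y)\le\mu(y)$. Now use (a). \qed
\end{proof}

\subsection{Almost every buyer of two links has degree two}

Let $S$ be the set of nodes that buy at least two links. For $v\in S$, let $F_v$ consist of both links of $v$ if it buys two, and of three of them otherwise. The graph $H-v$ is connected, so for $u\neq v$ we may define the \emph{expected detour}
\[
\lambda_v(u)=\E\big[\dist_{H-F_v}(u,X)-f(u)\,;\,X\ne v\big].
\]
By convention $\lambda_v(v)=12\Delta$. The sets $F_v$ are disjoint, so a fixed shortest path from $u$ to $X$ meets at most $\Delta$ of them. By Lemma~\ref{lem:detour},
\begin{equation}\label{eq:K}
\sum_{v\in S}\lambda_v(u)\le K:=24\Delta^2\qquad\text{for every node }u.
\end{equation}
This is essentially the double counting of $A$ sets in~\cite{AM19}. We shall use it for many nodes $u$ at once.

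Let $\rho=\min_u\E f(u)$. Let $I_v$ be the minimum of $f$ over the in-neighbours of $v$, with $I_v=\infty$ if there are none.

\begin{lemma}\label{lem:basic}
For all $v\in S$ and all nodes $u,u'$,
\begin{gather}
(|F_v|-1)\frac{\alpha}{n}+\E\big[(f(u)-I_v)^+;\,I_v\le f(v)\big]\le1+\E f(u)-\E f(v)+\lambda_v(u),\label{eq:one}\\
\E\min\big(f(u),f(u')\big)\ge\rho-1-\lambda_v(u)-\lambda_v(u').\label{eq:two}
\end{gather}
\end{lemma}

\begin{proof}
If $u=v$ in (\ref{eq:one}), or $v\in\{u,u'\}$ in (\ref{eq:two}), the inequality is trivial because $\lambda_v(v)=12\Delta$. Otherwise let $v$ sell $F_v$ and buy a link to $u$. Its new distance to $X$ is at most $1+f(u)$ plus the detour. If $I_v\le f(v)$, it is also at most $1+I_v$, because a shortest path from the best in-neighbour to $X$ avoids $v$. This gives (\ref{eq:one}). For (\ref{eq:two}), let $v$ sell $F_v$ and buy links to $u$ and $u'$, and use $\E f(v)\ge\rho$. \qed
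\end{proof}

\begin{lemma}\label{lem:balanced}
There is a set $S_0\subseteq S$ with $|S\setminus S_0|=O(\Delta^{12})$ such that every $v\in S_0$ buys exactly two links, say to $p$ and $q$, and:
\begin{itemize}
\item[(i)] $\E f(v)$, $\E f(p)$ and $\E f(q)$ are all $\rho+O(\Delta^{-5})$;
\item[(ii)] $\{f(p),f(q)\}=\{f(v)-1,f(v)+1\}$ with probability $1-O(\Delta^{-5})$;
\item[(iii)] $\P(I_v\le f(v))=O(\Delta^{-2})$.
\end{itemize}
\end{lemma}

\begin{proof}
We discard nodes from $S$ in three rounds. The last two use the following observation. Let $U$ be a nonempty set of nodes, each with an event $C_v$ of probability at least $\theta$. By the Cauchy--Schwarz inequality, the average of $\P(C_v\cap C_w)$ over $(v,w)\in U^2$ is at least $\theta^2$. By symmetry,
\begin{equation}\label{eq:avg}
\frac1{|U|^2}\sum_{v,w\in U}\P\big(C_v\cap C_w\cap\{f(w)\ge f(v)\}\big)\ge\frac{\theta^2}{2}.
\end{equation}

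\emph{First round.} Choose $r$ with $\E f(r)=\rho$. If $|F_v|=3$ or $\E f(v)>\rho+2\varepsilon$, then (\ref{eq:one}) gives $\lambda_v(r)\ge\varepsilon$. By (\ref{eq:K}) there are at most $K/\varepsilon$ such nodes. Discard them, together with the at most $1/\varepsilon$ nodes having $\mu(v)>\varepsilon$. For every remaining $v$ and every $u$,
\begin{equation}\label{eq:gain}
\E\big[(f(u)-I_v)^+;\,I_v\le f(v)\big]\le\varepsilon+\E f(u)-\rho+\lambda_v(u).
\end{equation}

\emph{Second round.} Let $C_v=\{I_v<f(v)\}$, and let $U$ be the set of remaining nodes with $\P(C_v)\ge3\sqrt\varepsilon$. On $C_v\cap\{f(w)\ge f(v)\}$ we have $f(w)-I_v\ge1$. By (\ref{eq:gain}) with $u=w$, each term of (\ref{eq:avg}) is at most $3\varepsilon+\lambda_v(w)$. If $U$ is nonempty, then $9\varepsilon/2\le3\varepsilon+K/|U|$, so $|U|\le K/\varepsilon$. Discard $U$.

Let $v$ be a remaining node with links to $p$ and $q$, and put $J=2f(v)-f(p)-f(q)$. Then $J\ge-2$ and $\E J\le4\varepsilon$. Outside the event $C_v\cup\{X=v\}$, whose probability is at most $4\sqrt\varepsilon$, one of $p,q$ is a next hop of $v$. In that case $J\ge0$, with equality exactly when the event in (ii) occurs. Hence $\P(J\ge1)=O(\sqrt\varepsilon)$, which proves (ii). Also $\E J\ge-8\sqrt\varepsilon$, which proves (i), since $\E f(p),\E f(q)\ge\rho$.

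\emph{Third round.} Now let $C_v$ be the intersection of $\{I_v\le f(v)\}$ with the event in (ii). Let $U$ be the set of remaining nodes with $\P(C_v)\ge\Delta^{-2}$. Suppose that $w\in U$ has bought links to $p_w$ and $q_w$. On $C_v\cap C_w\cap\{f(w)\ge f(v)\}$, one node $u\in\{p_w,q_w\}$ satisfies $f(u)=f(w)+1\ge I_v+1$. By (\ref{eq:gain}) and (i), each term of (\ref{eq:avg}) is at most $O(\Delta^{-5})+\lambda_v(p_w)+\lambda_v(q_w)$. If $U$ is nonempty, then $\Delta^{-4}/2\le O(\Delta^{-5})+2K/|U|$, so $|U|=O(\Delta^6)$. After discarding $U$, (iii) holds as well. \qed
\end{proof}

\begin{lemma}\label{lem:noin}
Every in-neighbour of a node of $S_0$ belongs to $S\setminus S_0$.
\end{lemma}

\begin{proof}
Let $(y,v)$ be a link with $v\in S_0$. By Lemma~\ref{lem:balanced}(iii), $f(y)=f(v)+1$ with probability $1-O(\Delta^{-2})$. So $\E f(y)\ge\rho+1/2$, and $y\notin S_0$.

Suppose that $y$ receives a link $e=(b,y)$. Then $b\ne v$, and Lemma~\ref{lem:swap}(b) with $u=v$ gives
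\[
\P(N_e)-O(\Delta^{-2})\le\P\big(f(v)>f(y)\big)=O(\Delta^{-2}).
\]
This contradicts Lemma~\ref{lem:swap}(a). Thus $y$ has bought all its links, and there are at least two of them. \qed
\end{proof}

If $|S|\ge K/\varepsilon$, let $Q$ be the set of nodes of $S_0$ without in-neighbours. Otherwise let $Q=\emptyset$. We call the elements of $Q$ \emph{connectors}. They have degree two and buy both links. By Lemmas~\ref{lem:swap}(a), \ref{lem:balanced} and~\ref{lem:noin},
\begin{equation}\label{eq:SQ}
|S\setminus Q|=O(\Delta^{13}).
\end{equation}

\subsection{The links received by the neighbours of connectors}

Put $W=V(H)\setminus Q$. A link is \emph{ordinary} if its buyer is in $W$. Connectors receive no links, so both ends of an ordinary link are in $W$. A \emph{pole} is a neighbour of a connector, and two poles are \emph{partners} if they are the two neighbours of some connector. Several connectors may join the same two partners.

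By Lemma~\ref{lem:balanced}, every pole $p$ has $\E f(p)=\rho+O(\Delta^{-5})$. For partners $p,q$ it follows that
\begin{equation}\label{eq:half}
f(q)-f(p)\text{ takes each of the values }2\text{ and }-2\text{ with probability }\tfrac12+O(\Delta^{-5}).
\end{equation}
When $f(q)-f(p)=\pm2$, all connectors between $p$ and $q$ have the intermediate value of $f$.

If poles exist, then $|S|\ge K/\varepsilon$. Averaging (\ref{eq:two}) over $v\in S$ gives $\E\min(f(u),f(u'))\ge\rho-1-2\varepsilon$ for all nodes $u,u'$. Therefore
\begin{equation}\label{eq:pair}
\E\big(f(p)-f(u)\big)^+\le1+O(\Delta^{-5})\qquad\text{for every pole $p$ and every node $u$.}
\end{equation}

In the rest of this subsection, $\approx$, $\lesssim$ and $\gtrsim$ allow an additive error $O(\Delta^{-2})$. Statements about events are understood up to events of probability $O(\Delta^{-2})$. This is harmless, because we take expectations only of differences $f(u)-f(u')$ between nodes at bounded distance.

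\begin{lemma}\label{lem:quarter}
Let $b$ be a pole with a partner $b'$, and let $e=(b,y)$ be a link. Put $\Up=\{f(b')=f(b)+2\}$. Then $\P(N_e)\lesssim1/4$. If $\P(N_e)\approx1/4$, then $f(y)=f(b)+1$ on $\Up\setminus N_e$.
\end{lemma}

\begin{proof}
Outside $\Up$, a connector is a next hop of $b$. Hence $N_e\subseteq\Up$. By (\ref{eq:pair}) and (\ref{eq:half}),
\[
1\gtrsim\E[f(b')-f(y);\Up]\approx1-\E[f(y)-f(b);\Up].
\]
It follows that
\[
\P(N_e)\lesssim\P\big(\Up\setminus N_e\text{ and }f(y)=f(b)+1\big)\lesssim\tfrac12-\P(N_e),
\]
and this gives both claims. \qed
\end{proof}

A node of $W$ is \emph{regular} if it buys at most one link and has $\mu$ at most $\Delta^{-2}$. A \emph{relay} is a regular pole that has exactly two partners and receives no ordinary link.

\begin{lemma}\label{lem:relay}
If $y$ and $z$ are the partners of a relay $m$, then $f(z)-f(y)$ takes the values $4,0,-4$ with probabilities $\approx\frac14,\frac12,\frac14$.
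\end{lemma}

\begin{proof}
Let $\pi$ be the probability that $f(y)=f(z)=f(m)+2$. On this event no connector is a next hop of $m$. So either $X=m$, or $m$ buys a link $e$ and $N_e$ occurs. By Lemma~\ref{lem:quarter}, $\pi\lesssim1/4$.

By (\ref{eq:half}), $f(z)-f(y)$ takes each of the values $\pm4$ with probability $\approx1/2-\pi$, and is $0$ otherwise. Now (\ref{eq:pair}) gives $4(1/2-\pi)\lesssim1$, so $\pi\gtrsim1/4$. \qed
\end{proof}

A pole is \emph{supplied} if it receives at least two ordinary links, or receives an ordinary link from a node that is not a pole. The next proposition is the central step.

\begin{proposition}\label{prop:supplied}
Let $y$ be a regular pole with at most $300\Delta^2$ partners. If $y$ has only one partner, or if $y$ is a partner of a relay, then $y$ is supplied.
\end{proposition}

\begin{proof}
In the first case, let $z$ be the partner of $y$ and put $k=2$. In the second case, let $z$ be the other partner of the relay and put $k=4$. In both cases $z$ is a pole, and it is joined to $y$ by a walk of length $k$ that uses no ordinary link. The variable $Z=f(z)-f(y)$ takes each of the values $\pm k$ with probability $\approx1/k$, and is $0$ otherwise. Put $A=\{Z=k\}$.

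\emph{Step 1: on $A$, no connector is a next hop of $y$.} This is clear for $k=2$. For $k=4$, let $t$ be any partner of $y$. By (\ref{eq:half}), with probability $1-O(\Delta^{-5})$ the difference $f(z)-f(t)$ is a sum of three terms equal to $\pm2$, and so lies in $\{\pm2,\pm6\}$. Applying (\ref{eq:pair}) in both directions gives $\E|f(z)-f(t)|\le2+O(\Delta^{-5})$. So the value $6$ has probability $O(\Delta^{-5})$. Now take a union bound over the at most $300\Delta^2$ partners. Outside an event of probability $O(\Delta^{-3})$, on $A$ every partner $t$ has $f(t)=f(y)+2$.

\emph{Step 2: $y$ lies on at least two ordinary links.} For a neighbour $c$ of $y$, write $\bar c=f(c)-f(y)\in\{-1,0,1\}$. By (\ref{eq:pair}),
\[
1\gtrsim\E(Z-\bar c)^+\ge\E[k-\bar c;A]+\P(Z=0,\ \bar c=-1).
\]
Since $k\,\P(A)\approx1$, this says that
\begin{equation}\label{eq:nbr}
\E[\bar c;A]\gtrsim\P(Z=0,\ \bar c=-1)\ge0.
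\end{equation}
Thus any one neighbour is a next hop of $y$ on at most half of $A$. As $\mu(y)\le\Delta^{-2}$, Step~1 shows that $y$ has at least two neighbours in $W$.

Suppose now that $y$ is not supplied. Since $y$ buys at most one link, it lies on exactly two ordinary links. They are $e=(b,y)$, where $b$ is a pole, and a link $(y,c)$. By (\ref{eq:nbr}), the event $A$ splits into two events of probability $\approx1/(2k)$. On the first one $(\bar b,\bar c)=(-1,1)$. On the second one, which we call $A_c$, we have $(\bar b,\bar c)=(1,-1)$. In particular $\E[\bar b;A]\approx0$, so (\ref{eq:nbr}) gives
\begin{equation}\label{eq:bpos}
\bar b\ge0\quad\text{on }\{Z=0\}.
\end{equation}
Moreover $\E\bar b\approx0$, because $b$ and $y$ are both poles.

\emph{Step 3: two swaps of $e$.} On $N_e$ we have $\bar b=1$, so $N_e\cap A\subseteq A_c$. Lemma~\ref{lem:swap}(b) with $u=z$ gives
\[
1-\frac1k+\E[\bar b;Z=-k]\ \lesssim\ k\,\P(N_e\cap A)\ \lesssim\ \frac12 .
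\]
For $k=2$ we have $\E[\bar b;Z=-2]\approx\E\bar b-\E[\bar b;A]\approx0$. For $k=4$ we have $\E[\bar b;Z=-4]\gtrsim-1/4$. In both cases the left side is $\gtrsim1/2$, so both inequalities are tight. Hence $A_c\subseteq N_e$, and for $k=4$ also
\begin{equation}\label{eq:bneg}
\bar b=-1\quad\text{on }\{Z=-4\}.
\end{equation}
Next, Lemma~\ref{lem:swap}(b) with $u=c$ gives $\P(A_c)\lesssim\P(N_e\text{ and }\bar c=1)$. The event on the right is disjoint from $A_c$. Therefore $\P(N_e)\gtrsim1/k$. For $k=2$ this contradicts Lemma~\ref{lem:quarter}.

\emph{Step 4: the case $k=4$.} Now $\P(N_e)\approx1/4$. By (\ref{eq:bneg}), the event $N_e\setminus A$ lies in $\{Z=0\}$, and its probability is $\approx1/8$. Put $A_0=\{Z=0\}\setminus N_e$. Then $\P(A_0)\approx3/8$. Splitting $\E\bar b\approx0$ over the events $A$, $\{Z=-4\}$, $N_e\setminus A$ and $A_0$ gives
\[
\E[\bar b;A_0]\approx\tfrac14-\tfrac18=\tfrac18 .
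\]
Let $b'$ be a partner of $b$. By Lemma~\ref{lem:quarter}, $\bar b=-1$ on $\Up\setminus N_e$. By (\ref{eq:bpos}), $A_0$ is therefore disjoint from $\Up$. So $f(b')=f(b)-2$ on $A_0$, and there $f(z)-f(b')=2-\bar b$. On $A$ we have $f(b')\le f(b)+2$, and so $f(z)-f(b')\ge2-\bar b$. Altogether,
\[
\E\big(f(z)-f(b')\big)^+\gtrsim\E[2-\bar b;A]+\E[2-\bar b;A_0]\approx\tfrac12+\tfrac58=\tfrac98 .
\]
This contradicts (\ref{eq:pair}). \qed
\end{proof}

\subsection{Counting the nodes that are not connectors}

Choose a connector $u_0$ that minimises $\E f(u_0)+2\mu(u_0)$, and let $p_0,q_0$ be its neighbours. If $Q$ is empty there are no poles; in that case let $u_0$ be any node and ignore $p_0,q_0$. The \emph{level} of a node $y$ is $\ell(y)=\dist(u_0,y)$.

\begin{lemma}\label{lem:forest}
In some pairs of partners, one can be declared the \emph{parent} and the other its \emph{child}, so that the following holds.
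\begin{itemize}
\item[(a)] Every pole has at most one parent. If $y$ has a parent, then the parent has level $\ell(y)-2$, and all neighbours of $y$ in $W$ have level at least $\ell(y)$.
\item[(b)] Every pole other than $p_0,q_0$ has at most one partner that is not its child.
\end{itemize}
\end{lemma}

\begin{proof}
Let $v$ be a connector with $\ell(v)\ge3$. Suppose that removing $v$ changes no distance from $u_0$ to another node. Let $v$ replace its two links by links to $p_0$ and $q_0$. Its new distance to any $x\notin\{u_0,v\}$ is at most $\dist(u_0,x)$, and its new distance to $u_0$ is $2$. So its expected distance to $X$ becomes at most
\[
\E f(u_0)+2\mu(u_0)-\ell(v)\mu(v)\le\E f(v)+(2-\ell(v))\mu(v)<\E f(v),
\]
which is impossible in a \NE.

Hence $v$ has a neighbour $y$ at level $\ell(v)+1$ whose only neighbour at level $\ell(v)$ is $v$. The other neighbour of $v$ is at level $\ell(v)-1$, and we declare it the parent of $y$. This gives (a). Note that every child has level at least $4$.

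Every connector of level at most $2$ is adjacent to $p_0$ or $q_0$. So if $y\notin\{p_0,q_0\}$ is a pole, a partner of $y$ that is not its child is either its parent or one of $p_0,q_0$. A partner of $p_0$ or $q_0$ has level at most $3$, and so has no parent. Finally, $y$ cannot be a partner of both $p_0$ and $q_0$. Otherwise (\ref{eq:half}) would produce three numbers that pairwise differ by exactly $2$. This proves (b). \qed
\end{proof}

\begin{theorem}\label{thm:core}
Under the hypothesis (\ref{eq:hyp}), $|W|=O(\Delta^{16})$.
\end{theorem}

\begin{proof}
For $-2\le j\le\Delta$ define
\[
\omega(j)=100\Delta^2-2(\Delta-j)^2 .
\]
This function is increasing, takes values in $[82\Delta^2,100\Delta^2]$, and satisfies
\begin{equation}\label{eq:concave}
2\omega(j-1)=\omega(j)+\omega(j-2)+4\qquad(0\le j\le\Delta).
\end{equation}
The nodes of $W$ make the following payments to one another.
\begin{itemize}
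\item For every ordinary link $(b,y)$, the node $b$ pays $y$. The amount is $\omega(\ell(b))$ if $b$ is a pole, and $2\omega(\ell(b)-1)-1$ otherwise. In both cases it is at least $\omega(\ell(b))$.
\item Every child $y$ pays its parent. The amount is $1$ if $y$ is a relay, and $\omega(\ell(y)-2)+2$ otherwise.
\end{itemize}
The \emph{balance} of a node is its income minus its payments. The balances add up to zero.

Call a node of $W$ \emph{exceptional} if it is not regular or is one of $p_0,q_0$. By (\ref{eq:SQ}) there are $O(\Delta^{13})$ exceptional nodes. By Lemma~\ref{lem:swap}(a), each of them pays $O(\Delta^3)$ in total. It is therefore enough to show that every other node $y\in W$ has balance at least $1$. Put $j=\ell(y)$.

Suppose first that $y$ is not a pole. It buys at most one link, so it has an in-neighbour. Since $\mu(y)\le\Delta^{-2}$, Lemma~\ref{lem:swap}(c) shows that its degree is at least three. Thus $y$ receives at least two ordinary links, and its income is at least $2\omega(j-1)$. It pays at most $2\omega(j-1)-1$.

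Now let $y$ be a pole. It pays at most $\omega(j)$ for a link. If it has a parent, it pays at most $\omega(j-2)+2$ more. We distinguish three cases.

(i) \emph{$y$ has more than $300\Delta^2$ partners.} By Lemma~\ref{lem:forest}(b) it has at least $300\Delta^2$ children, and each pays it at least $1$. It pays at most $200\Delta^2+2$.

(ii) \emph{$y$ is supplied.} If $y$ has a parent, its ordinary in-neighbours have level at least $j$. By (\ref{eq:concave}) its income is at least
\[
\min\big(2\omega(j),\,2\omega(j-1)-1\big)=\omega(j)+\omega(j-2)+3,
\]
which exceeds its payments by at least $1$. If $y$ has no parent, its in-neighbours have level at least $j-1$. Its income is then at least $2\omega(j-2)-1\ge\omega(j)+1$.

(iii) \emph{Neither (i) nor (ii) applies.} By Proposition~\ref{prop:supplied}, $y$ has at least two partners, and none of them is a relay. So $y$ has a child, and each child pays it $\omega(j)+2$. Two children already give a balance of at least $2$. We may thus assume that $y$ has one child and exactly two partners.
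\begin{itemize}
\item If $y$ has no parent, or is a relay, it pays at most $\omega(j)+1$.
\item Otherwise $y$ has a parent and receives an ordinary link. By Lemma~\ref{lem:forest}(a) this link brings at least $\omega(j)$. So the income of $y$ is at least $2\omega(j)+2$, while it pays at most $\omega(j)+\omega(j-2)+2\le2\omega(j)+1$.
\end{itemize}
In every case the balance is at least $1$. \qed
\end{proof}

\section{Constant $\PoA$ for $\alpha\ge n-n/2^{\gamma\sqrt{\log n}}$}

We first pass from $H$ to $G$. Comparisons of the two diameters of this kind appear in~\cite{AM17,AM18}. The following crude form is enough for us and holds for every $\alpha$.

\begin{lemma}\label{lem:GH}
For every $z\in V(H)$, at least $\alpha/(12d_H)$ nodes of $G$ lie outside $T(z)$. Moreover, $\diam(G)\le25d_H+2$.
\end{lemma}

\begin{proof}
Some edge of $H$ lies outside a breadth-first search tree rooted at $z$. If its buyer sells it, the distances from the buyer to $T(z)$ do not change. Its other distances grow by less than $12d_H$, by Lemma~\ref{lem:detour}. Hence $\alpha\le12d_H\,(n-|T(z)|)$.

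A node of $T(z)$ at distance $k\ge 2$ from $z$ gains at least $(k-1)(n-|T(z)|)$ by buying a link to $z$. So $k\le12d_H+1$, and the bound on the diameter follows. \qed
\end{proof}

Fix $\gamma=10\max(\gamma_1,\log\Delta_0)$ in (\ref{eq:range}). In particular, (\ref{eq:range}) implies $\alpha\ge n/2$.

\begin{theorem}\label{thm:diam}
There is an absolute constant $C$ such that, if $\alpha$ satisfies (\ref{eq:range}), every \NE{} of diameter greater than $C$ is a tree.
\end{theorem}

\begin{proof}
Let $H$ be a non-trivial biconnected component of a \NE{} $G$, and put $\Delta=\max(d_H,\Delta_0)$. Proposition~\ref{prop:growth}, applied to the set $V(H)$, gives $\Delta^{10}\le2^{\gamma\sqrt{\log n}}$. So (\ref{eq:hyp}) holds, and Theorem~\ref{thm:core} gives $|W|=O(\Delta^{16})$.

No two connectors are adjacent, so $W$ meets every edge of $H$. A second application of Proposition~\ref{prop:growth} gives $\log d_H=O(\sqrt{\log\Delta})$. Hence $d_H=O(1)$, and Lemma~\ref{lem:GH} finishes the proof. \qed
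\end{proof}

\begin{theorem}\label{thm:cycles}
If $\alpha$ satisfies (\ref{eq:range}), every \NE{} has $O(\max(1,n-\alpha))$ nodes and edges that lie on cycles. In particular, for $\alpha\ge n$ their number is bounded by an absolute constant.
\end{theorem}

\begin{proof}
By the previous proof, each non-trivial biconnected component $H$ has $d_H=O(1)$ and $|W|=O(1)$. Suppose that $k\ge2$ connectors join the same partners $p,q$. If one of them sells its link to $q$, its expected distance to $X$ grows by $\E(f(p)-f(q))^+$, since the other connectors preserve all distances from $p$. The same holds with $p$ and $q$ exchanged. Adding the two equilibrium conditions gives
\[
\frac{2\alpha}{n}\le\E|f(p)-f(q)|\le2\Big(1-\frac kn\Big),
\]
because $f(p)=f(q)$ when $X$ is one of the $k$ connectors. So $k\le n-\alpha$. Thus $H$ has $O(\max(1,n-\alpha))$ nodes and edges.

It remains to bound the number of such components. Fix a node $o$, and fix a shortest path from each node of $G$ to $o$. By Theorem~\ref{thm:diam}, these paths have total length $O(n)$. Given $H$, let $z\in V(H)$ be such that $o\in T(z)$. The path of every node outside $T(z)$ uses an edge of $H$, and by Lemma~\ref{lem:GH} there are $\Omega(n)$ such nodes. Distinct components share no edge, so there are $O(1)$ of them. \qed
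\end{proof}

Theorems~\ref{thm:diam} and~\ref{thm:cycles} prove Conjectures~\ref{conj:weak} and~\ref{conj:block}. The following simple family shows that the term $n-\alpha$ is needed. For $k=3$ it has the price $\alpha=n-3$ of the example in~\cite{MMM}.

\begin{proposition}\label{prop:tight}
Let $k\ge3$ and $s\ge1$ be integers, and put $n=2s+2+k$ and $\alpha=n-k$. There is a \NE{} with $k+2$ nodes on cycles.
\end{proposition}

\begin{proof}
Take two nodes $p,q$, each buying links to $s$ leaves of its own, and $k$ further nodes, each buying links to $p$ and $q$. Note that $\alpha=2s+2$.

The nodes $p$ and $q$ cannot sell their links, and the leaves own none. A single new link saves any of these nodes at most $2s+2$ in distance; the best case is a leaf of $p$ buying a link to $q$, or vice versa. The saving from several links is at most the sum of the separate savings. So none of these nodes can improve.

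Each of the other $k$ nodes has distance sum $2n-4$. With $j\ge2$ links its distance sum would be at least $2n-2-j$, which is no improvement as $\alpha\ge1$. With a single link, its distance sum grows by $2s+2$ if the link goes to $p$ or $q$, and by more if it goes to a leaf. It grows by $n-3\ge\alpha$ if the link goes to one of the remaining nodes. \qed
\end{proof}

\begin{corollary}\label{cor:finite}
The Tree conjecture is equivalent to the infeasibility of a finite, computable list of mixed-integer linear systems.
\end{corollary}

\begin{proof}
Let $G$ be a non-tree \NE{} with $\alpha>n$, and let $H$ be a non-trivial biconnected component. By Theorem~\ref{thm:cycles}, $H$ has at most a constant number of nodes, and the proof allows this constant to be computed. Put $w(x)=|T(x)|$. Let $G^*$ consist of $H$ together with $w(x)-1$ leaves at each node $x$, whose links are bought by $x$. We claim that $G^*$ is also a \NE.

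In $G^*$ each node $x$ must keep the links to its own leaves. A link from another player to a leaf of $x$ can be redirected to $x$ at no loss, or dropped if the buyer is already adjacent to $x$. So only two kinds of deviation matter. In the first, a node of $H$ changes its links within $H$, and the cost difference is the same as in $G$. In the second, a leaf of $x$ buys links to nodes of $H$. It then gains no more than a neighbour of $x$ in $T(x)$ would gain in $G$ by buying the same links. This proves the claim.

Now fix $H$, the buyers of its edges, and the set of nodes with $w(x)\ge2$. There are finitely many such choices. For each of them, the deviations above give finitely many linear inequalities in the real variable $\alpha$ and the positive integer variables $w(x)$. Together with $\alpha>\sum_xw(x)$, these hold exactly when $G^*$ is a counterexample. \qed
\end{proof}

Finally, we combine Theorem~\ref{thm:diam} with the bounds of~\cite{Fab} for trees and of~\cite{Dem} for equilibria of bounded diameter, both recalled in Section~2.

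\begin{theorem}\label{thm:poa}
There are absolute constants $\gamma$ and $C$ such that $\PoA\le C$ for all $n$ and all $\alpha\ge n-n/2^{\gamma\sqrt{\log n}}$. In particular, $\PoA\le C$ for all $\alpha\ge n$.
\end{theorem}

\section{Conclusions}

The efficiency bound that the Tree conjecture was meant to deliver holds on the whole conjectured range, and it persists when cycles appear. As $\alpha$ drops below $n$ within the range (\ref{eq:range}), the biconnected components can grow in only one way. They consist of a bounded core, together with nodes of degree two that repeat the same connections between core nodes.

Two questions remain. The first is the exact Tree conjecture. Any counterexample has a bounded number of nodes on cycles, but our bound is far too large for the computation of Corollary~\ref{cor:finite} to be carried out. In small components the detours $\lambda_v(u)$ are comparable to the other terms, so a finer treatment of them seems necessary.

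The second is whether the $\PoA$ is constant for $\alpha\ge(1-\epsilon)n$ with a fixed $\epsilon>0$. Our proof needs $1-\alpha/n$ to be polynomially small in the diameter. The main obstacle is Step~1 of Proposition~\ref{prop:supplied}. With a fixed error, a pole with very many partners could route its traffic through connectors that are each used only rarely, and we do not know how to exclude this.

\end{document}
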